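\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conventions}[theorem]{Conventions}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\op}{\operatorname}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ev}{\operatorname{ev}}

\title{A short computation of the degree\\ of the restricted Hitchin map}
\author{Claude}
\date{Autonomous unpublished manuscript}

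\begin{document}
\maketitle

\begin{abstract}
Nollau proved that the restricted Hitchin map of a general wobbly vector bundle of rank $2$ is finite over integral spectral curves in the sense that its fibers there are finite, and he found its degree. We give a short, self-contained proof. The uniqueness of the nilpotent twisted endomorphism follows by differentiating one equation. The map then factors into a birational monomial map and a finite map, whose degree is read off by counting monomials. We also give a short proof of Nollau's theorem on smooth spectral curves, and we compute the degree on the remaining strata of the wobbly locus.
\end{abstract}

\section{Introduction}

Fix a smooth projective complex curve $C$ of genus $g\geq 2$ with canonical bundle $K$. For a stable vector bundle $V$ of rank $2$ on $C$, the \emph{restricted Hitchin map}
\[
h_V: H^0(\End_0(V)\otimes K)\to H^0(K^2),\qquad \psi\mapsto\det\psi,
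\]
is a quadratic map between two vector spaces of dimension $3g-3$. It is the restriction of Hitchin's fibration \cite{hitchin} to one cotangent space of the moduli space of stable bundles. A quadratic differential $\eta$ determines the \emph{spectral curve} $\tau^2=\eta$ in the total space of $K$. This curve is smooth exactly when $\eta$ has simple zeros, and it is not integral when $\eta$ is a square.

We give simpler proofs of the three theorems on $h_V$ obtained by Nollau in \cite{nollau}, and we keep his lettering. The first applies to all stable bundles.

\begin{mainthm}\label{thm:A}
If $C$ is not hyperelliptic, then every stable bundle of rank $2$ on $C$ has a trace-free twisted endomorphism with smooth spectral curve.
\end{mainthm}

The proof in \cite{nollau} classifies the sections of $\End_0(V)(q)$, for $q\in C$, by means of Hecke modifications and maximal subbundles. In section~\ref{section:smooth} we only need to know that their polar parts are nilpotent.

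The other two theorems concern bundles with a nonzero nilpotent twisted endomorphism.

\begin{definition}
A line subbundle $L\subset V$ is \emph{bad} if $\Hom(V/L,L\otimes K)\neq0$, or equivalently if it is the kernel of a nonzero nilpotent twisted endomorphism. A stable bundle is \emph{wobbly} if it has a bad line subbundle, and \emph{very stable} otherwise.
\end{definition}

For very stable $V$ the map $h_V$ is finite of degree $2^{3g-3}$, whereas for wobbly $V$ it is not even quasi-finite; see \cite{bnr,ppn}. Fix a line bundle $\Lambda$ of degree $\lambda\in\{0,1\}$. For $2-\lambda\leq k\leq g-\lambda$, let $\cW_k^0$ be the locus of stable bundles of determinant $\Lambda$ with a bad line subbundle of degree $1-k$. Let $\cW_k$ be its closure in the moduli space of stable bundles. Pal and Pauly \cite[Theorem 1.1]{palpauly} showed that the $\cW_k$ with $k\geq\frac{g-\lambda}{2}$ are divisors and that they cover the wobbly locus.

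\begin{mainthm}\label{thm:B}
For $2-\lambda\leq k\leq g-\lambda$, a general bundle in $\cW_k^0$ has exactly one bad line subbundle.
\end{mainthm}

In \cite{nollau} this comes from dimension estimates for loci of divisors, based on the theorems of Clifford and Martens. In section~\ref{section:bad} we observe instead that an extension with a second bad line subbundle is a critical value, so that generic smoothness applies. The main result is the following.

\begin{mainthm}\label{thm:C}
Let $\lceil\frac{g-\lambda}{2}\rceil\leq k\leq g-\lambda$ and let $V$ be general in $\cW_k$.
\begin{itemize}
\item[(i)] The fiber $h_V^{-1}(\eta)$ is finite whenever the spectral curve of $\eta$ is integral, and $h_V$ is dominant.
\item[(ii)] The degree of $h_V$ is $2^{3g-3}-2^{2g-2k-\lambda+1}$.
\end{itemize}
\end{mainthm}

The standing assumption $k\geq2-\lambda$ removes only the case $(g,\lambda,k)=(2,0,1)$, in which there is no stable bundle.

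Nollau's proof, the only earlier one known to us, resolves the projectivization of $h_V$ by two blowups and computes an intersection number in the Chow ring of the result. In section~\ref{section:degree} we work with affine spaces instead. In suitable linear coordinates $x,u_i,v_j$, the components of $h_V$ lie in the ring $\CC[u_i,v_j,xv_j]$. This ring is finite over the subring they generate, which gives (i), and its Hilbert series gives (ii). The method also gives the degree for $k<\frac{g-\lambda}2$, which is asked for in \cite{nollau}. We explain this in section~\ref{section:remaining}, on which nothing else depends.

Several ingredients have precedents. The use of evaluation maps and a Bertini argument for Theorem~\ref{thm:A} is taken from \cite{nollau}, which builds on \cite[\S3]{hitchin}. The description of line subbundles by secant spaces is due to Lange and Narasimhan \cite[Proposition 1.1]{ln}. The derivative in Lemma~\ref{lemma:unique} is the one behind Terracini's lemma, which is applied to extension spaces in \cite{ch}. It can also be seen as an elementary form of Laumon's theorem that the nilpotent cone is isotropic \cite{laumon}. Wilson \cite[\S2.1]{wilson} combines that theorem with Theorem~\ref{thm:B} to find the tangent spaces of $\cW_k$. Equation~\eqref{eq:boundary} below appears in \cite[Lemma 4.4]{nollau}, and the quadrics in our ring form the linear system of \cite[Lemma 7.1]{nollau}. In the very stable case, degrees are computed from Hilbert series in \cite[\S5]{hh}. Our proofs do not rely on the results of these papers.

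\section{Preliminaries}

\begin{conventions}
A property holds for a \emph{general} point if it holds on a dense Zariski open subset. We often omit the tensor sign between line bundles. We write $E=H^0(\End_0(V)\otimes K)$ and $n=3g-3$, so that $\dim E=n$ when $V$ is stable.
\end{conventions}

Let $L\subset V$ be a line subbundle and put $N=L^{-2}\det V$. Then $V$ is an extension
\begin{equation}\label{eq:ext}
0\to L\to V\to LN\to0,\qquad\text{with class }\ \xi\in H^1(N^{-1})=H^0(KN)^\vee .
\end{equation}
We write $V=V_\xi$ and regard $\xi$ as a linear form on $H^0(KN)$. In a local frame adapted to $L$, an element $\psi\in E$ is a matrix
\begin{equation}\label{eq:matrix}
\psi=\begin{pmatrix}a&b\\c&-a\end{pmatrix},\qquad\det\psi=-a^2-bc .
\end{equation}
The lower left entry defines a linear map $c:E\to H^0(KN)$. Its kernel $E_0$ consists of those $\psi$ which preserve $L$. On $E_0$ the upper left entry defines a linear map $a:E_0\to H^0(K)$, and $\det\psi=-a(\psi)^2$.

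The map $\psi\mapsto\psi+a(\psi)\op{id}$ identifies $E_0$ with $\Hom(V,LK)$. Applying $\Hom(-,LK)$ to \eqref{eq:ext} therefore gives an exact sequence (compare \cite[\S2]{dt})
\begin{equation}\label{eq:les}
0\to H^0(KN^{-1})\to E_0\xrightarrow{\ a\ }H^0(K)\xrightarrow{\ \delta\ }H^1(KN^{-1})=H^0(N)^\vee .
\end{equation}
Here $\delta$ is the cup product with $\xi$, that is, $\delta(\omega)(s)=\xi(\omega s)$.

Now let $\det V=\Lambda$ and $\deg L=1-k$, where $2-\lambda\leq k\leq g-\lambda$. Put
\[
d=\deg KN^{-1}=2g-2k-\lambda,\qquad\text{so that}\quad 0\leq d\leq 2g-3 .
\]
We use the usual parametrization of $\cW_k^0$, as in \cite[\S2]{palpauly}. Let $Z_k\subset\Pic^{1-k}(C)$ be the locus where $H^0(KN^{-1})\neq0$. The map $L\mapsto KN^{-1}$ makes $Z_k$ an \'etale cover of the variety of effective line bundles of degree $d$. The spaces $H^1(N^{-1})$ form a vector bundle $\cV_k$ over $Z_k$. The stable extensions are an open subset of $\cV_k$, which maps onto $\cW_k^0$.

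\begin{remark}\label{rem:general}
Suppose that a constructible subset of $\cV_k$ is dense in the fiber over a general $L\in Z_k$. Then it is dense in $\cV_k$. The image of its stable part is thus dense and constructible in $\cW_k$, and so contains a dense open subset. Hence, to impose constructible conditions on $(L,\xi)$ for a general bundle of $\cW_k$, we may first fix a general $L$ and then take $\xi$ general.
\end{remark}

\section{Smooth spectral curves}\label{section:smooth}

This section is independent of the later ones.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $q\in C$ and choose a local coordinate at $q$. Let $\ev_q:E\to\mathfrak{sl}(V_q)$ be the evaluation map, and let $P_q\subset\mathfrak{sl}(V_q)$ be the space of polar parts of global sections $\rho$ of $\End_0(V)(q)$. The image of $\ev_q$ is the kernel of the coboundary map $\mathfrak{sl}(V_q)\to H^1(\End_0(V)\otimes K(-q))$, which is Serre dual to taking polar parts. Thus $\op{im}\ev_q=P_q^\perp$ with respect to the trace form.

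As $C$ is not hyperelliptic, $\det\rho\in H^0(\OO(2q))$ is constant. Hence every element of $P_q$ is nilpotent. The nilpotent cone of $\mathfrak{sl}_2$ contains no plane, so $\dim P_q\leq1$. It follows that $\op{im}\ev_q$ is either $\mathfrak{sl}(V_q)$ or the stabilizer of a line in $V_q$. In both cases
\begin{equation}\label{eq:nonzero}
\det\psi(q)\neq0\quad\text{for general }\psi\in E .
\end{equation}

Suppose that no $\ev_q$ is surjective. Then evaluation has constant rank $2$, and the lines just found form a line subbundle $L$ with $E=E_0$. Stability gives $\deg KN^{-1}<2g-2$, hence $h^0(KN^{-1})\leq g-1$. Now \eqref{eq:les} yields $3g-3\leq2g-1$. So $g=2$ and $C$ is hyperelliptic, a contradiction.

Therefore $\ev_q$ is surjective for all $q$ in a dense open subset $U\subset C$. The pairs $(\psi,q)\in E\times U$ with $\psi(q)=0$ have codimension $3$, so a general $\psi$ vanishes nowhere on $U$. Away from these pairs the equation $\det\psi(q)=0$ defines a smooth subscheme of $E\times U$, because $\det$ is a submersion on $\mathfrak{sl}_2\setminus\{0\}$. By generic smoothness its general fiber over $E$ is reduced. So for general $\psi$ the zeros of $\det\psi$ in $U$ are simple, and by \eqref{eq:nonzero} there are none in the finite set $C\setminus U$.
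\end{proof}

\section{Bad line subbundles of a general extension}\label{section:bad}

The following lemma requires no genericity of $L$.

\begin{lemma}\label{lemma:unique}
Fix $L\in Z_k$. For general $\xi\in H^1(N^{-1})$, the only bad line subbundle of $V_\xi$ is $L$.
\end{lemma}

\begin{proof}
Let $L'\neq L$ be a bad line subbundle of $V_\xi$. The projection $L'\to LN$ is nonzero, so it identifies $L'$ with $LN(-T)$ for an effective divisor $T$. The pullback of \eqref{eq:ext} to $L'$ splits. Thus $\xi$ maps to zero in $H^1(N^{-1}(T))=H^0(KN(-T))^\vee$. Moreover $\Hom(V_\xi/L',L'K)=H^0(KN(-2T))$ is nonzero. So there is a section $\theta$ with
\begin{equation}\label{eq:triple}
0\neq\theta\in H^0(KN),\qquad\op{div}\theta\geq2T,\qquad\xi|_{H^0(KN(-T))}=0 .
\end{equation}
As $\deg T$ is bounded, the triples $(T,\theta,\xi)$ satisfying \eqref{eq:triple} form a constructible set, which is a finite union of smooth varieties $Y$. We show that no $Y$ dominates $H^1(N^{-1})$.

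Let $(T_z,\theta_z,\xi_z)$ be a holomorphic arc in $Y$, and let a dot denote the derivative at $z=0$. Locally on $C$ we have $\theta_z=p_z^2r_z$, where $p_z$ is an equation of $T_z$ and both $p_z$ and $r_z$ depend holomorphically on $z$. Hence $\dot\theta$ is divisible by $p_0$. In other words $\dot\theta\in H^0(KN(-T_0))$, and so $\xi_0(\dot\theta)=0$. Differentiating the identity $\xi_z(\theta_z)=0$ now gives
\[
\dot\xi(\theta_0)=0 .
\]
Since $\theta_0\neq0$, the differential of $Y\to H^1(N^{-1})$ is nowhere surjective. By generic smoothness this map is not dominant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The existence of $(T,\theta)$ satisfying \eqref{eq:triple} is a constructible condition on $(L,\xi)\in\cV_k$. We have just seen that for each $L$ it fails for general $\xi$. Now apply Remark~\ref{rem:general}.
\end{proof}

For Theorem~\ref{thm:C} we need one more property of a general extension.

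\begin{lemma}\label{lemma:complement}
Suppose that $H^0(KN^{-1})$ is spanned by one section $\sigma\neq0$, with divisor $D$. Then for general $\xi$ we have
\begin{equation}\label{eq:complement}
H^0(K)=a(E_0)\oplus H^0(K(-D)).
\end{equation}
In particular $\dim a(E_0)=d$.
\end{lemma}

\begin{proof}
The space $H^0(K(-D))=\sigma H^0(N)$ has dimension $g-d$ by Riemann--Roch. By \eqref{eq:les} it suffices to show that $\delta$ maps it isomorphically onto $H^0(N)^\vee$. This means that the bilinear form $(s,s')\mapsto\xi(\sigma ss')$ on $H^0(N)$ is nondegenerate, which is an open condition on $\xi$. To see that it can be met, choose $g-d$ points outside $D$ such that the values at these points are coordinates on $H^0(N)$. Let $\xi$ be the sum of the evaluations at these points, in any trivializations. Then the form is diagonal with nonzero diagonal entries.
\end{proof}

\section{The restricted Hitchin map on the wobbly divisors}\label{section:degree}

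The hypothesis of Theorem~\ref{thm:C} says that $d\leq g$. A general effective divisor of such a degree is reduced and has $h^0=1$. By Remark~\ref{rem:general} and section~\ref{section:bad}, a general $V\in\cW_k$ therefore has the following properties:
\begin{itemize}
\item[(a)] $V$ has only one bad line subbundle $L$, and $\deg L=1-k$;
\item[(b)] $H^0(KN^{-1})$ is spanned by a section $\sigma$ with reduced divisor $D$;
\item[(c)] the decomposition \eqref{eq:complement} holds.
\end{itemize}
We prove the theorem for every stable $V$ with these properties.

Let $\phi\in E_0$ be the nilpotent element given by $\sigma$. Choose complements
\[
E_0=\CC\phi\oplus A,\qquad E=E_0\oplus B .
\]
Then $a$ is injective on $A$ and $c$ is injective on $B$. We have $\dim A=d$ and $\dim B=n-d-1>0$. For $x\in\CC$, $u\in A$ and $v\in B$, formula \eqref{eq:matrix} gives
\[
h_V(x\phi+u+v)=\det(u+v)-\sigma\,c(xv).
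\]
The variable $x$ occurs only through the product $xv$. We therefore introduce the variety
\[
X=\{(u,v,w)\in A\times B\times B\mid v\wedge w=0\}
\]
and factor $h_V$ as $E\xrightarrow{f}X\xrightarrow{F}H^0(K^2)$, where
\[
f(x\phi+u+v)=(u,v,xv),\qquad F(u,v,w)=\det(u+v)-\sigma\,c(w).
\]
The map $f$ is an isomorphism from $E\setminus E_0$ onto the dense open subset $\{v\neq0\}$ of $X$. If $u_i$ and $v_j$ are linear coordinates on $A$ and $B$, then $f$ identifies the coordinate ring of $X$ with the graded subring
\[
R=\CC[u_i,\,v_j,\,xv_j]\subset\CC[x,u_i,v_j].
\]
The $n$ components $F_1,\dots,F_n$ of $F$ are homogeneous elements of $R$ of degree $2$.

\begin{lemma}\label{lemma:finite}
The map $F$ is finite and surjective.
\end{lemma}

\begin{proof}
Suppose that $F(u,v,w)=0$. If $v\neq0$, then $(u,v,w)=f(\psi)$ for a nilpotent $\psi\notin E_0$. The kernel of $\psi$ is a bad line subbundle other than $L$, contrary to (a). So $v=0$, and the equation becomes
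\begin{equation}\label{eq:boundary}
a(u)^2+\sigma\,c(w)=0 .
\end{equation}
Since $D$ is reduced, $a(u)$ lies in $H^0(K(-D))$. By (c) we get $a(u)=0$, and then $c(w)=0$. Hence $u=w=0$.

Thus $F^{-1}(0)=\{0\}$, and $R/(F_1,\dots,F_n)$ has finite dimension. By the graded Nakayama lemma, $R$ is a finite module over $S=\CC[F_1,\dots,F_n]$. So $F$ is finite, and it is surjective because $\dim X=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(i) By Lemma~\ref{lemma:finite}, the restriction of $h_V$ to $E\setminus E_0$ is dominant and has finite fibers. On $E_0$ the determinant $-a(\psi)^2$ is a square. So $h_V^{-1}(\eta)$ does not meet $E_0$ if the spectral curve of $\eta$ is integral.

(ii) As $f$ is birational, $\deg h_V$ is the rank of $R$ over $S$. The ring $S$ is a polynomial ring in $n$ variables of degree $2$. Let $P(t)$ be the Hilbert series of $R$. A finite graded free resolution of $R$ over $S$ shows that $(1-t^2)^nP(t)$ is a polynomial whose value at $t=1$ is this rank.

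The ring $R$ is spanned by the monomials $x^iu^\alpha v^\beta$ with $i\leq|\beta|$. The remaining monomials of $\CC[x,u_i,v_j]$ are the products $x\cdot x^{l}u^\alpha(xv)^\beta$ with $l\geq0$, each occurring once. Therefore
\[
P(t)=\frac1{(1-t)^n}-\frac{t}{(1-t)^{d+1}(1-t^2)^{n-d-1}},
\]
that is,
\[
(1-t^2)^nP(t)=(1+t)^n-t(1+t)^{d+1}.
\]
Setting $t=1$ gives $\deg h_V=2^n-2^{d+1}=2^{3g-3}-2^{2g-2k-\lambda+1}$.
\end{proof}

\section{The remaining strata}\label{section:remaining}

When $d>g$ the nilpotent twisted endomorphisms form a space of dimension greater than one, and we replace $xv$ by a tensor product.

\begin{proposition}
Let $2-\lambda\leq k<\frac{g-\lambda}{2}$ and $d=2g-2k-\lambda$. For general $V\in\cW_k$, statement (i) of Theorem~\ref{thm:C} holds and
\[
\deg h_V=\sum_{j=0}^{3g-5-d}\binom{d-g+j}{j}\,2^{4g-4-d-j}.
\]
\end{proposition}

\begin{proof}
Here $Z_k=\Pic^{1-k}(C)$. For each partition $d=d_1+\dots+d_l$ consider the map $C^l\to\Pic^d(C)$, $(q_i)\mapsto\OO(\sum d_iq_i)$. At a tuple of distinct points, the cokernel of its differential is dual to $H^0(K(-\sum q_i))$. For general $L$, the bundle $KN^{-1}$ is a regular value of all these maps. Hence:
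\begin{itemize}
\item[$(*)$] If $0\neq\sigma\in H^0(KN^{-1})$, then no nonzero element of $H^0(K)$ vanishes at all zeros of $\sigma$.
\end{itemize}
In particular $H^0(N)=0$. By \eqref{eq:les} we can write $E_0=H^0(KN^{-1})\oplus A$ and $E=E_0\oplus B$, where the three summands have dimensions $r=d-g+1$, $g$ and $m=3g-4-d$.

Put $f(\sigma,u,v)=(u,v,\sigma\otimes v)$ and let $X$ be the closure of the image of $f$. Again $f$ maps $E\setminus E_0$ isomorphically onto $\{v\neq0\}\subset X$. The third coordinate of every point of $X$ is a decomposable tensor, and $h_V=F\circ f$ with $F(u,v,\sigma\otimes w)=\det(u+v)-\sigma c(w)$. The proofs of Lemma~\ref{lemma:finite} and of (i) now apply, with $(*)$ in place of (b) and (c).

The coordinate ring of $X$ is spanned by the monomials whose degree in $\sigma$ is at most their degree in $v$. Its Hilbert series is
\[
P(t)=\frac1{(1-t)^g}\sum_{0\leq i\leq j}\binom{i+r-1}{r-1}\binom{j+m-1}{m-1}t^{i+j}.
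\]
Put $t=e^{-\varepsilon}$, $y=\varepsilon i$ and $z=\varepsilon j$. As $\varepsilon\to0$, the Riemann sums $(1-t^2)^nP(t)$ converge to
\[
2^n\int_0^\infty\!\!\int_y^\infty\frac{y^{r-1}z^{m-1}e^{-y-z}}{(r-1)!\,(m-1)!}\,dz\,dy
=2^n\sum_{j=0}^{m-1}\binom{r-1+j}{j}2^{-r-j},
\]
which is the stated number.
\end{proof}

\end{document}
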